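\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm, 235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, citecolor=blue, urlcolor=blue, linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Lin}{{\rm Lin}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}

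\begin{document}

\title{On automorphism groups of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^N$ be a complex projective variety of dimension $n$, degree $d$ and Castelnuovo--Mumford regularity $r$. We show that every finite group of linear automorphisms of $X$ has a nilpotent subgroup of index at most $c_ndr^n$, and that the group of all linear automorphisms has at most $c_n(dr^n)^2$ connected components, where $c_n$ depends only on $n$. If this group is finite, its linearizable subgroups have order at most $c_ndr^n$. The three exponents are optimal. This gives a Hurwitz bound for polarized manifolds of every Kodaira dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Intro}

This paper is about the number of symmetries that an arbitrary projective variety can have. Let $X\subset\P^N$ be a complex projective variety of dimension $n\ge1$ and degree $d$, and let $\Lin(X)$ be the group of those automorphisms of $X$ which extend to $\P^N$. It is a linear algebraic group. For an ample line bundle $L$ on $X$, we write $\Aut(X,L)$ for the group of automorphisms $g$ with $g^*L\cong L$.

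Two kinds of linear bounds are known for such groups. The first concerns smooth hypersurfaces of degree $d\ge3$, for which Howard--Sommese \cite[Theorem 2]{HS80} obtained $|\Lin(X)|\le c_nd^{n+1}$. Yang--Yu--Zhu \cite[Theorem 1.1]{YYZ24} and, independently, Esser--Li \cite{EL25} found the exact maximum: it is $(n+2)!\,d^{n+1}$, apart from finitely many pairs $(n,d)$. These proofs rest on Jordan's theorem for $\GL(n+2,\C)$ or on its refinements, so their constants depend on the ambient space. The second kind goes back to Hurwitz and concerns varieties of general type. Xiao proved a bound linear in $K_X^n$ for minimal surfaces \cite{Xia95}, and for abelian groups acting on smooth minimal varieties \cite{Xia96}. Polynomial bounds are due to Catanese--Schneider \cite{CS95} for abelian groups and to Szab\'o \cite{Sza96} for all groups. Finally, Hacon--M$^{\rm c}$Kernan--Xu \cite[Theorem 1.1]{HMX13} proved that there are at most $c_n\vol(K_X)$ birational automorphisms.

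For a hypersurface with hyperplane class $L$ we have $K_X+(n+2)L=dL$, and therefore
$$d^{n+1}=(K_X+(n+2)L)^n.$$
For a canonically polarized manifold with $L=K_X$, the right-hand side is $(n+3)^nK_X^n$. So both bounds are linear in the same number, and this number is defined and positive for every polarized manifold. We show that it controls the automorphism group in all cases. In fact no assumption on the singularities is needed if we use instead the Castelnuovo--Mumford regularity, which equals $d$ for a hypersurface.

\begin{theorem}\label{thm:Main}
For every $n\ge1$ there is a constant $c_n$ with the following property. Let $X\subset\P^N$ be an $r$-regular projective variety of dimension $n$ and degree $d$, where $N$ and $r\ge 1$ are arbitrary.
\begin{enumerate}
\item[(1)] Every finite subgroup of $\Lin(X)$ has a nilpotent subgroup of index at most $c_n\,dr^n$.
\item[(2)] The group $\Lin(X)$ has at most $c_n\,(dr^n)^2$ connected components.
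\item[(3)] If $\Lin(X)$ is finite and $\cO_X(r)$ admits a linearization for a subgroup $G\subset \Lin(X)$, then $|G|\le c_n\,dr^n$.
\end{enumerate}
\end{theorem}

The linearization in (3) exists whenever $G$ lifts to $\GL(N+1,\C)$. For a hypersurface and $r=d$ it always exists, since each element of $\Lin(X)$ has a lift which fixes the equation, and this lift is unique up to a $d$-th root of unity. Thus (3) extends the theorem of Howard--Sommese to every codimension. The intrinsic version is as follows.

\begin{corollary}\label{cor:polarized}
Let $X$ be a smooth projective variety of dimension $n\ge 1$, let $L$ be an ample line bundle, and put $v=(K_X+(n+2)L)^n$. The following hold with a constant $c_n'$ depending only on $n$.
\begin{enumerate}
\item[(1)] Every finite subgroup of $\Aut(X,L)$ has a nilpotent subgroup of index at most $c_n'v$.
\item[(2)] The group $\Aut(X,L)$ has at most $c_n'v^2$ connected components.
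\item[(3)] If $\Aut(X,L)$ is finite and $K_X+(n+2)L$ admits a linearization for a subgroup $G\subset\Aut(X,L)$, for instance because $L$ does, then $|G|\le c_n'v$.
\end{enumerate}
\end{corollary}

With $L=K_X$, part (3) is the bound of \cite{HMX13} for canonically polarized manifolds. In each dimension, none of the three exponents of $v$ or of $dr^n$ can be lowered, and (3) fails without a linearization (Examples \ref{ex:linear} and \ref{ex:quadratic}). In general one cannot replace ``nilpotent'' by ``abelian'' in (1), nor the regularity by the degree of the defining equations (Examples \ref{ex:nilpotent} and \ref{ex:quadrics}).

Part (1) is a form of Jordan's theorem in which the size of the matrices plays no role. Meng--Zhang \cite{MZ18} proved the Jordan property for $\Aut(X)$, and Guld \cite{Gul20} proved a nilpotent version for birational automorphisms. In both results the index depends on the variety. For rationally connected varieties it depends only on $n$, by Prokhorov--Shramov \cite{PS16} and Birkar \cite{Bir21}. We are not aware of an earlier bound for arbitrary polarized varieties that is linear in the volume.

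The proof of Theorem \ref{thm:Main} has three steps.
\begin{enumerate}
\item[(1)] After a Veronese embedding, the degree of $X$ is comparable to the dimension of its linear span. For a well-chosen invariant Fubini--Study metric, $X$ then contains a ball of fixed radius and bounded volume. The elements of a finite group which move this ball very little form an approximate group, and the genuine subgroups among such elements have bounded order. The theorem of Breuillard--Green--Tao \cite{BGT12} yields a nilpotent subgroup of linear index, which we can also make linearizable (Theorem \ref{thm:nilpotent}). This use of approximate groups is modelled on the generalized Margulis lemma of \cite{BGT12}.
\item[(2)] For a linearized action we study the quotient pair, as in \cite{HMX13}. Birkar's theorem on polarized varieties \cite{Bir23} bounds its volume from below, unless the variety is covered by rationally connected subvarieties whose stabilizers are much larger than their degrees (Theorem \ref{thm:dichotomy}).
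\item[(3)] Such stabilizers are almost abelian, and we exclude them by a variant of Szab\'o's B\'ezout lemma (\cite{Sza96}; see also \cite[Section 3]{YYZ24}). When $\Lin(X)$ is infinite, this has to be done on the quotient of $X$ by a maximal torus. A sumset argument gives a single weight space which contains all the equations that are needed (Lemmas \ref{lem:full} and \ref{lem:bezout}).
\end{enumerate}

Our constants are not explicit, because those in \cite{BGT12}, \cite{Bir21}, \cite{Bir23} and \cite{HMX14} are not. In particular, we obtain the correct order of growth for all varieties, but not an exact maximum as in \cite{YYZ24} and \cite{EL25}. Fermat hypersurfaces show that $c_n\ge(n+2)!$, which suggests the following.

\begin{question}
Does Theorem \ref{thm:Main} hold with $c_n=n^{O(n)}$?
\end{question}

\section{Notation and conventions}\label{ss:notation}
\noindent
(2.1)\, We work over $\C$, and varieties are irreducible and reduced. The space $\P(V)$ is the space of lines in $V$. A subvariety $X\subset\P(V)$ is {\it nondegenerate} if it lies in no hyperplane. In this case $\Lin(X)$ is the stabilizer of $X$ in $\PGL(V)$.

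\medskip
\noindent
(2.2)\, A subscheme $X\subset\P^N$ is {\it $r$-regular} if $H^i(\P^N,\mathcal I_X(r-i))=0$ for all $i>0$. It is then $m$-regular for all $m\ge r$, it is cut out by forms of degree $r$, and its general linear sections are $r$-regular (see \cite[\S1.8]{Laz04}). We write $R=\bigoplus_m R_m$ for the homogeneous coordinate ring of $X$, and $h_X(m)=\dim R_m$.

\medskip
\noindent
(2.3)\, For pairs and the minimal model program we follow \cite{KM98}. A pair is {\it $\epsilon$-lc} if all its log discrepancies are at least $\epsilon$. The {\it standard coefficients} are the numbers $1-1/e$ with $e$ a positive integer.

\medskip
\noindent
(2.4)\, For a subset $A$ of a group, $A^j$ is the set of products of $j$ elements of $A$. For a subset $W$ of an additive group, the corresponding set of sums is written $jW$.

\section{Regularity and volumes}\label{ss:reg}
This section contains the numerical consequences of regularity that we need. Lemma \ref{lem:reg} estimates the Hilbert function and the canonical degree of $X$. Lemma \ref{lem:vol} estimates adjoint volumes on all varieties dominated by $X$. In both, $X\subset\P^N$ is an $r$-regular variety of dimension $n\ge1$ and degree $d$.

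\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item[(1)] We have $h_X(2r)\ge dr^n/n!$, and $h_X(m)\le(2m)^nd$ for all $m\ge1$.
\item[(2)] If $\widetilde X\to X$ is a resolution and $\xi$ is the pullback of the hyperplane class, then $K_{\widetilde X}\cdot\xi^{n-1}\le 2rd$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_0\subset X_1\subset\cdots\subset X_n=X$ be general linear sections with $\dim X_i=i$. As $X_0$ is $r$-regular, $h_{X_0}(m)=d$ for $m\ge r$. Moreover $h_{X_i}(m)-h_{X_i}(m-1)\ge h_{X_{i-1}}(m)$. By induction $h_X(r+j)\ge d\binom{j+n}{n}$, which gives the lower bound. The upper bound follows from $h_X(m)\le d\binom{m+n}{n}$ (\cite{Cha89}).

The curve $X_1$ is integral and $r$-regular, so $H^1(\cO_{X_1}(r))=0$. By Riemann--Roch its arithmetic genus is at most $rd$, and hence so is its geometric genus $g$. Adjunction on $\widetilde X$ gives $K_{\widetilde X}\cdot\xi^{n-1}=2g-2-(n-1)d\le2rd$.
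\end{proof}

\begin{lemma}\label{lem:vol}
Let $X\dashrightarrow Z$ be a dominant rational map to a smooth projective variety of dimension $s\ge1$. Let $Z\to\P^l$ be a morphism such that the composite $X\dashrightarrow\P^l$ is given by forms of degree $m\ge r$, and let $M$ be the pullback of $\cO(1)$ to $Z$. Then for every integer $k\ge1$,
$$\vol(K_Z+kM)\le(2n+2+k)^n\,dm^n.$$
\end{lemma}
\begin{proof}
We may assume that $K_Z+kM$ is big. By Fujita approximation (\cite[Theorem 11.4.4]{Laz04}), it is enough to bound $P^s$, where $P$ is an ample $\Q$-divisor on a smooth birational model $Z'\to Z$ and the pullback of $K_Z+kM$ is the sum of $P$ and an effective class. Choose a resolution $\widetilde X\to X$ which maps to $Z'$. We use the same letters for divisors and for their pullbacks to $\widetilde X$.

Let $\ell_0,\dots,\ell_{n-s}$ be general linear forms. The functions $\ell_i/\ell_0$ form a transcendence basis of $\C(X)$ over $\C(Z)$, and $\ell_0^2\,{\rm d}(\ell_i/\ell_0)$ is a section of $\Omega^1_{\widetilde X}(2\xi)$. Taking the wedge product with these $n-s$ sections shows that $K_{\widetilde X}+2(n-s)\xi-K_Z$ is effective. The class $m\xi-M$ is effective too. By Lemma \ref{lem:reg} (2),
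$$P\cdot\xi^{n-1}\le(2r+2n+km)\,d\le(2n+2+k)\,md.$$
The sequence $P^i\cdot\xi^{n-i}$ is log-concave by the Khovanskii--Teissier inequalities (\cite[\S1.6]{Laz04}). A general fiber of $\widetilde X\to Z'$ has $\xi$-degree at least $1$. Therefore
$$P^s\le P^s\cdot\xi^{n-s}\le d\,\Big(\frac{P\cdot\xi^{n-1}}{d}\Big)^s\le(2n+2+k)^n\,dm^n.\qedhere$$
\end{proof}

\section{Nilpotent subgroups of linear index}\label{ss:nilpotent}
The goal of this section is the theorem below. We choose a metric and a ball in \S\ref{ss:ball}, bound the subgroups that almost fix this ball in \S\ref{ss:small}, and apply the structure theory of approximate groups in \S\ref{ss:approx}.

\begin{theorem}\label{thm:nilpotent}
Let $n\ge1$ and $\kappa\ge1$. Let $X\subset\P(V)$ be a nondegenerate variety of dimension $n$ and degree $D$, and let $G\subset\Lin(X)$ be a finite subgroup. Let $\P(V')\subset\P(V)$ be a $G$-stable linear subspace such that $D\le\kappa\dim V'$. Then $G$ has a nilpotent subgroup of index at most $c(n,\kappa)\,D$ which fixes a point of $\P(V')$.
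\end{theorem}

We keep this notation throughout the section. Let $\widetilde G$ be the preimage of $G$ in $\SL(V)$. Put $b=\dim V$ and $\theta=1/((n+1)\kappa)$. As $X$ is nondegenerate, $b\le D+n$, and so $\dim V'\ge\theta b$.

\subsection{A ball of bounded volume}\label{ss:ball}
Given a Hermitian inner product on $V$, we represent points of $\P(V)$ by unit vectors and use the distance
$$\delta(x,y)=\big(1-|\langle x,y\rangle|^2\big)^{1/2}.$$
In the chart $x^\perp\ni z\mapsto[x+z]$, the Fubini--Study form is $\omega=\frac{i}{2\pi}\partial\bar\partial\log(1+|z|^2)$. With $\omega_0=\frac{i}{2\pi}\partial\bar\partial|z|^2$ we have
\begin{equation}\label{eq:forms}
(1+|z|^2)^{-2}\,\omega_0\le\omega\le\omega_0 .
\end{equation}
Let $\mu$ be the measure $\omega^n|_X$, whose total mass is $D$. Lelong's inequality (\cite[Chapter III, \S5]{Dem12}) says that a closed analytic subset of pure dimension $n$ in a Euclidean ball of radius $t$ has $\omega_0^n$-volume at least $t^{2n}$ if it contains the center. Together with \eqref{eq:forms}, it gives
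\begin{equation}\label{eq:lelong}
\mu\big(\{y\in X\mid\delta(x,y)\le t\}\big)\ge(t/2)^{2n}\qquad(x\in X,\ 0<t\le1).
\end{equation}
Note that $b$ does not appear here. To get an upper bound of the same kind, we put $X$ in John's position (\cite{Joh48}).

\begin{lemma}\label{lem:ball}
There are a $\widetilde G$-invariant inner product on $V$ and a point $x_0\in X$ such that
$$\mu(B_{2/3})\le4\kappa\quad\text{and}\quad|x_0'|^2\ge\theta/2,$$
where $B_t=\{y\in X\mid\delta(x_0,y)\le t\}$ and $x'$ denotes the orthogonal projection of $x$ to $V'$.
\end{lemma}
\begin{proof}
Let $\widehat X\subset V$ be the set of vectors over $X$ which have length $1$ for some fixed invariant norm. Choose a basis of $V$. The convex hull of the matrices $uu^*$, $u\in\widehat X$, is compact and contains a positive definite matrix. Since $\log\det$ is strictly concave, the determinant attains its maximum on this hull at a unique matrix
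$$Q=\sum_i t_iu_iu_i^*\qquad\Big(u_i\in\widehat X,\ t_i>0,\ \sum_i t_i=1\Big).$$
By uniqueness, $gQg^*=Q$ for all $g\in\widetilde G$. So the inner product $\langle u,w\rangle=w^*Q^{-1}u$ is invariant. In an orthonormal basis, $Q$ is the identity matrix $I$. For $u\in\widehat X$, the derivative of $\log\det((1-t)I+tuu^*)$ at $t=0$ is $|u|^2-b$, whence $|u|^2\le b$. Taking the trace of $Q$, we find $|u_i|^2=b$ for all $i$. The unit vectors $x_i=u_i/\sqrt b$ therefore satisfy $\sum_i t_ix_ix_i^*=I/b$.

Put $\beta(x)=\int_X|\langle x,y\rangle|^2\,{\rm d}\mu(y)$. Then
$$\sum_it_i\Big(|x_i'|^2-\frac{\beta(x_i)}{2\kappa}\Big)=\frac{\dim V'}{b}-\frac{D}{2\kappa b}\ge\frac{\dim V'}{2b}\ge\frac\theta2 .$$
Take for $x_0$ one of the $x_i$ for which the bracket is at least $\theta/2$. Then $|x_0'|^2\ge\theta/2$ and $\beta(x_0)\le2\kappa$. Finally, $|\langle x_0,y\rangle|^2\ge1/2$ on $B_{2/3}$, so $\mu(B_{2/3})\le2\beta(x_0)$.
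\end{proof}

From now on the inner product and $x_0$ are as in Lemma \ref{lem:ball}. In particular, $G$ acts by isometries.

\subsection{Subgroups of small displacement}\label{ss:small}

\begin{lemma}\label{lem:small}
Let $\Lambda\subset G$ be a subgroup such that $\delta(gx,x)\le1/250$ for all $g\in\Lambda$ and $x\in B_{1/4}$. Then $|\Lambda|\le 4\kappa\cdot800^n$.
\end{lemma}
\begin{proof}
Put $\eta=1/250$. Let $Q$ be the average of the orthogonal projections onto the lines $gx_0$, $g\in\Lambda$. It is positive semidefinite of trace $1$, and $\langle Qx_0,x_0\rangle\ge1-\eta^2$. So its largest eigenvalue is simple and the other eigenvalues have sum at most $\eta^2$. The corresponding point $\bar x\in\P(V)$ is fixed by $\Lambda$. It satisfies $1-\eta^2\le|\langle\bar x,x_0\rangle|^2+\eta^2$, and thus $\delta(\bar x,x_0)\le2\eta$.

In the chart $E=\bar x^\perp$, the group $\Lambda$ acts linearly and unitarily. Let $P:E\to E^\Lambda$ be the averaging map, which is an orthogonal projection. The set $X'=X\cap\{|z|<1/10\}$ is $\Lambda$-stable and lies in $B_{1/4}$. The coordinate $z_0$ of $x_0$ satisfies $|z_0|\le3\eta$. On $X'$ we have $|z-w|\le2\delta(z,w)$, and hence
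$$|Pz-z|\le2\eta\qquad(z\in X').$$
Let $\Omega\subset E^\Lambda$ be the open ball of radius $1/20$ around $Pz_0$, and let $X''=X'\cap P^{-1}(\Omega)$. On $X''$ we have $|z|\le1/20+5\eta<1/10$. So $P:X''\to\Omega$ is proper. It is finite, because compact analytic subsets of $E$ are finite. Its image is therefore a closed analytic subset of $\Omega$ of pure dimension $n$ which contains the center.

The map $P$ is $\Lambda$-invariant, and $\Lambda$ acts freely on a dense Zariski open subset of $X$. So almost every point of the image has at least $|\Lambda|$ preimages. Lelong's inequality, the inequality $P^*\omega_0\le\omega_0$ and \eqref{eq:forms} now give
$$|\Lambda|\cdot20^{-2n}\le\int_{X''}P^*\omega_0^n\le\int_{X'}\omega_0^n\le2^n\mu(X')\le2^n\cdot4\kappa.\qedhere$$
\end{proof}

\subsection{Approximate groups}\label{ss:approx}
A finite subset $A$ of a group is a {\it $K$-approximate group} if $1\in A=A^{-1}$ and $A^2\subset EA$ for some symmetric set $E\subset A^3$ with $|E|\le K$.

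\begin{theorem}[{\cite[Theorem 1.6]{BGT12}}]\label{thm:BGT}
Let $A$ be a $K$-approximate group in a group $G$. Then there are a subgroup $G_0\subset G$ and a finite normal subgroup $\Lambda$ of $G_0$ such that $G_0/\Lambda$ is nilpotent, $\Lambda\subset A^4$, and $A$ is covered by a number of left cosets of $G_0$ that is bounded in terms of $K$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
Put $\varepsilon=\theta/1000$ and
$$A=\{g\in G\mid\delta(gx,x)\le\varepsilon\text{ for all }x\in B_{1/4}\},\qquad S=\{g\in G\mid\delta(gx_0,x_0)\le1/4\}.$$
Since $G$ acts by isometries, $A=A^{-1}$, and the elements of $A^j$ move each point of $B_{1/4}$ by at most $j\varepsilon$. In particular $A^2\subset S$. A point of $X$ lies in $gB_{1/8}$ for at most $|S|$ elements $g\in G$. Integrating over $X$ and using \eqref{eq:lelong}, we get
\begin{equation}\label{eq:GS}
|G|\le16^{2n}D\,|S|.
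\end{equation}

Let $E_1\subset B_{1/4}$ and $E_2\subset B_{1/2}$ be maximal sets of points at mutual distance greater than $\varepsilon/4$. By \eqref{eq:lelong} and Lemma \ref{lem:ball}, each has at most $p=4\kappa(16/\varepsilon)^{2n}$ elements. Every $g\in S$ maps $B_{1/4}$ into $B_{1/2}$, so there is a map $u_g:E_1\to E_2$ with $\delta(gx,u_g(x))\le\varepsilon/4$ for all $x\in E_1$. If $u_g=u_h$, then $\delta(gx,hx)\le\varepsilon$ for all $x\in B_{1/4}$, that is, $g\in hA$. Thus $S$ is covered by at most $p^p$ left translates of $A$. It follows that $|S|\le p^p|A|$. Keeping only the translates that meet $A^2$, we also see that $A$ is a $2p^p$-approximate group.

Let $G_0$ and $\Lambda$ be as in Theorem \ref{thm:BGT}. Since $\Lambda\subset A^4$, Lemma \ref{lem:small} bounds $|\Lambda|$. The centralizer $\Gamma$ of $\Lambda$ in $G_0$ has index at most $|\Lambda|!$. It is nilpotent, being a central extension of a subgroup of $G_0/\Lambda$. So $A$ is covered by at most $c=c(n,\kappa)$ left cosets of the nilpotent group $\Gamma$, and
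\begin{equation}\label{eq:AGamma}
|A^2\cap\Gamma|\ge|A|/c .
\end{equation}

It remains to find the fixed point. Let $y=x_0'/|x_0'|$. An element $g\in A^2$ has a unitary lift with $|gx_0-x_0|\le4\varepsilon$. This lift commutes with the projection to $V'$, so $|gy-y|\le8\varepsilon/\theta$, and hence $|\langle gy,y\rangle|^2\ge1/2$. Let $Q$ be the average of the orthogonal projections onto the lines $gy$, $g\in\Gamma$. It is a positive semidefinite operator of trace $1$ on $V'$ which commutes with the preimage $\widetilde\Gamma\subset\widetilde G$ of $\Gamma$, and
$$\langle Qy,y\rangle\ge\frac{|A^2\cap\Gamma|}{2|\Gamma|}.$$
The eigenspace of its largest eigenvalue therefore contains an irreducible representation $\rho$ of $\widetilde\Gamma$ with $\dim\rho\le2|\Gamma|/|A^2\cap\Gamma|$. As $\widetilde\Gamma$ is a finite nilpotent group, $\rho$ is induced from a one-dimensional representation of a subgroup. So a subgroup $H\subset\Gamma$ of index at most $\dim\rho$ fixes a point of $\P(V')$. We have $|H|\ge|A^2\cap\Gamma|/2$. By \eqref{eq:GS} and \eqref{eq:AGamma}, we conclude that $[G:H]\le2c\,p^p16^{2n}D$.
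\end{proof}

\section{Quotients of small volume}\label{ss:quotient}
In this section we show that a linearized action can violate a linear bound in only one way. The proof, in \S\ref{ss:dich}, uses the results on singularities of pairs collected in \S\ref{ss:tools}.

\begin{theorem}\label{thm:dichotomy}
For every $n$ there is a constant $a_n$ with the following property. Let a finite group $H$ act faithfully on a smooth projective variety $Z$ with $1\le\dim Z\le n$. Let $M$ be a big, globally generated, $H$-linearized line bundle, and let $k\ge1$ be an integer. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] $|H|\le a_n\vol(K_Z+(k+1)M)$.
\item[(2)] Through a general point of $Z$ there is a rationally connected subvariety $F$ of dimension $f\ge1$ whose stabilizer $H_F$ satisfies $k\,(M^f\cdot F)\le a_n|H_F|$.
\end{enumerate}
\end{theorem}

\subsection{Birationality and a gap for coefficients}\label{ss:tools}
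Part (1) below is the general form of \cite[Theorem 1.1]{Bir23}, proved in Section 4 of that paper. Part (2) follows from \cite[Theorem 1.1]{Bir21}.

\begin{theorem}[Birkar]\label{thm:Birkar}
Let $Y$ be a projective $\epsilon$-lc variety of dimension at most $n$, where $\epsilon>0$.
\begin{enumerate}
\item[(1)] Let $Q$ be a nef and big $\Q$-divisor such that $Q-K_Y$ is pseudo-effective. Suppose that $Q=E+E'$, where $E$ is a pseudo-effective Weil divisor with integer coefficients and every nonzero coefficient of $E'$ is at least $1$. Then $|\lfloor mQ\rfloor|$ defines a birational map for some $m=m(n,\epsilon)$. In particular $\vol(Q)\ge m^{-n}$.
\item[(2)] If $-K_Y$ is ample, then $\vol(-K_Y)$ is bounded above in terms of $n$ and $\epsilon$.
\end{enumerate}
\end{theorem}

The next lemma is a standard consequence of the ACC theorems of \cite{HMX14}.

\begin{lemma}\label{lem:gap}
There is an integer $e=e(n)\ge3$ with the following property. Let $F$ be a normal projective variety of dimension at most $n$. Let $\Delta_0$ be a divisor with standard coefficients and $\Sigma$ a reduced divisor, without common components. Suppose that $K_F$, $\Delta_0$ and $\Sigma$ are $\Q$-Cartier and numerically equivalent to multiples of one ample class. If $(F,\Delta_0+t\Sigma)$ is klt and $-(K_F+\Delta_0+t\Sigma)$ is ample for $t=1-2/e$, then the same holds for all $t\in[1-2/e,1)$.
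\end{lemma}
\begin{proof}
By convexity it suffices to show that $(F,\Delta_0+\Sigma)$ is lc and that $-(K_F+\Delta_0+\Sigma)$ is nef. The log canonical thresholds of divisors $\Sigma$ with respect to pairs $(F,\Delta_0)$ as above satisfy the ascending chain condition (\cite[Theorem 1.1]{HMX14}). So none of them lies in $[1-2/e,1)$ if $e$ is large, and the first claim follows.

If the second claim fails, then $\Sigma\ne0$ and $K_F+\Delta_0+t\Sigma\equiv0$ for some $t\in(1-2/e,1)$. Suppose that this happens for arbitrarily large $e$. We get lc pairs with numerically trivial log canonical class whose coefficients $t$ increase strictly to $1$. These numbers and the standard coefficients form a set satisfying the descending chain condition. By \cite[Theorem 1.5]{HMX14}, only finitely many elements of such a set occur as coefficients of such pairs in bounded dimension. This is a contradiction.
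\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}}\label{ss:dich}
Choose a resolution $Y\to Z/H$ such that the normalization $\pi:Z'\to Y$ of $Y$ in $\C(Z)$ is branched along a simple normal crossing divisor. For a prime divisor $P\subset Y$, let $e_P$ be the ramification index over $P$. Then
$$K_{Z'}=\pi^*(K_Y+\Delta),\qquad\Delta=\sum_P(1-1/e_P)P.$$
By Hilbert's Theorem 90, $M$ has a nonzero invariant rational section. Its divisor on $Z'$ is $\pi^*M_Y$ for a $\Q$-divisor $M_Y$ whose coefficient along each $P$ lies in $\frac1{e_P}\Z$. The divisor $M_Y$ is big. It is semiample, as one sees by taking norms of sections of $M$. Since $Z'\to Z$ is a birational morphism,
\begin{equation}\label{eq:quotvol}
|H|\cdot\vol(K_Y+\Delta+(k+1)M_Y)\le\vol(K_Z+(k+1)M).
\end{equation}

Let $e$ be as in Lemma \ref{lem:gap}. Let $\Sigma$ be the sum of the $P$ with $e_P>e$, and let $\Delta_0$ be the part of $\Delta$ supported on the other prime divisors. Put
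$$B=\Delta_0+(1-1/e)\Sigma,\qquad B'=\Delta_0+(1-2/e)\Sigma,$$
so that $B'\le B\le\Delta$. For $j=k,k+1$, choose a general $\Theta_j\sim_\Q jM_Y$ with small positive coefficients. The pairs $(Y,B+\Theta_{k+1})$ and $(Y,B'+\Theta_k)$ have simple normal crossings and coefficients at most $1-1/e$, so they are $(1/e)$-lc. We distinguish two cases.

\medskip
{\it Case (1): $K_Y+B'+kM_Y$ is pseudo-effective.} Put $p=2\cdot e!$ and
$$Q=p\,(K_Y+B+(k+1)M_Y),\qquad E=\lfloor Q\rfloor-\Sigma,\qquad E'=Q-E.$$
The divisor $Q$ is big, and its fractional part is supported on $\Sigma$. So the nonzero coefficients of $E'$ are at least $1$. The divisor $E$ is pseudo-effective, because
$$E\ge Q-2\Sigma=p\,(K_Y+B'+(k+1)M_Y)+(p/e-2)\Sigma.$$
By \cite{BCHM10}, the pair $(Y,B+\Theta_{k+1})$ has a $\Q$-factorial minimal model $Y_1$, and $Y_1$ is $(1/e)$-lc. The pushforward $Q_1$ of $Q$ is nef and big, $\vol(Q_1)=\vol(Q)$, and $Q_1-K_{Y_1}$ is pseudo-effective. We apply Theorem \ref{thm:Birkar} (1) to the pushforward of the decomposition $Q=E+E'$. It shows that
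$$\vol(K_Y+\Delta+(k+1)M_Y)\ge\vol(Q/p)\ge(pm)^{-n},$$
where $m=m(n,1/e)$. Now \eqref{eq:quotvol} gives statement (1).

\medskip
{\it Case (2): $K_Y+B'+kM_Y$ is not pseudo-effective.} By \cite[Corollary 1.3.3]{BCHM10}, a minimal model program for $(Y,B'+\Theta_k)$ ends with a $\Q$-factorial Mori fiber space $Y_1\to S$. Let $F_1$ be a general fiber and let $f\ge1$ be its dimension. For a divisor $C$ on $Y$, we write $\overline C$ for the restriction to $F_1$ of its pushforward to $Y_1$. All such divisors are $\Q$-Cartier and numerically proportional to one ample class, so the effective ones are nef.

The pair $(F_1,\overline{B'}+\overline{\Theta_k})$ is $(1/e)$-lc, and $-(K_{F_1}+\overline{B'}+k\overline{M_Y})$ is ample. Thus $F_1$ is a $(1/e)$-lc Fano variety. By Theorem \ref{thm:Birkar} (2), there is $a=a(n)$ with
\begin{equation}\label{eq:fiber}
k\,\overline{M_Y}^{\,f}\le(k\overline{M_Y})^f\le(-K_{F_1})^f\le a.
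\end{equation}
We have $\Delta\le\Delta_0+t\Sigma$ for some $t\in[1-2/e,1)$. So Lemma \ref{lem:gap} shows that $(F_1,\overline\Delta)$ is klt and that $-(K_{F_1}+\overline\Delta)$ is ample.

Let $Z_1$ be the normalization of $Y_1$ in $\C(Z)$, and let $F_1'\subset Z_1$ be a component of the preimage of $F_1$. The map $Y\dashrightarrow Y_1$ extracts no divisor, so $K_{F_1'}$ is the pullback of $K_{F_1}+\overline\Delta$. Hence $F_1'$ is a klt Fano variety (\cite[Proposition 5.20]{KM98}), and it is rationally connected by \cite{Zha06}. Let $F\subset Z$ be its birational transform. These subvarieties cover a dense open subset of $Z$, and $F\dashrightarrow F_1$ has degree $|H_F|$.

Let $\varphi:Y_2\to Y$ and $\varphi_1:Y_2\to Y_1$ be a common resolution, and let $F_2\subset Y_2$ be the birational transform of $F_1$. Let $M_1$ be the pushforward of $M_Y$ to $Y_1$. As $M_Y$ is nef, $\varphi_1^*M_1-\varphi^*M_Y$ is effective by the negativity lemma. Its support does not contain $F_2$, and both terms are nef on $F_2$. By the projection formula,
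$$M^f\cdot F=|H_F|\,\big((\varphi^*M_Y)^f\cdot F_2\big)\le|H_F|\,\overline{M_Y}^{\,f}.$$
Together with \eqref{eq:fiber}, this gives statement (2).\qed

\section{Abelian subgroups and maximal tori}\label{ss:tori}
Here we prepare the exclusion of the second alternative in Theorem \ref{thm:dichotomy}. In \S\ref{ss:full} we introduce full weights and show that there are many of them in bounded degree. In \S\ref{ss:bezout} we use a full weight to bound abelian subgroups modulo a maximal torus.

\begin{setup}\label{setup}
Let $X\subset\P^N$ be an $r$-regular variety of dimension $n\ge1$ and degree $d$, with linear span $\P(U)$. Let $T$ be a maximal torus of $\Lin(X)\subset\PGL(U)$, possibly trivial, and let $\widetilde T\subset\GL(U)$ be its preimage. This is a torus containing the scalars. We write $W_m$ for the set of weights of $\widetilde T$ on $R_m$, and $R_\psi\subset R_m$ for the weight space of $\psi\in W_m$. Since $R$ is a domain generated in degree one,
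$$W_m+W_{m'}=W_{m+m'}.$$
Let $C(T)$ be the centralizer of $T$ in $\Lin(X)$.
\end{setup}

If $g\in C(T)$ has finite order, then its lifts to $\GL(U)$ commute with $\widetilde T$. Indeed, the commutator with a lift is a character of $\widetilde T$ of finite order, so it is trivial. These lifts therefore preserve every $R_\psi$.

\subsection{Full weights}\label{ss:full}

\begin{definition}\label{def:full}
Let $m\ge r$. A weight $\psi\in W_m$ is {\it full} if $\psi-W_r\subset W_{m-r}$.
\end{definition}

If $T$ is trivial, the unique weight of $R_r$ is full. In general we need the following fact about sumsets.

\begin{lemma}\label{lem:sumset}
Let $W$ be a finite nonempty subset of an abelian group such that $|jW|\le Cj^n|W|$ for all $j\ge1$. Then $\chi-W\subset aW$ for some element $\chi$ and some positive integer $a$ bounded in terms of $n$ and $C$.
\end{lemma}
\begin{proof}
The sequence $w_j=|jW|$ is nondecreasing. Put $K=4^{n+1}$. By the growth assumption, there is a power $J>K^2$ of $4$, bounded in terms of $n$ and $C$, with $w_{4J}\le Kw_J$. Choose $j$ with $J\le j<2J$ and
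$$w_{j+1}-w_j\le w_{2J}/J<w_J/K.$$
There are at least $w_J^2$ pairs $(x,y)\in jW\times(j+1)W$, and their sums take at most $w_{4J}$ values. So some $\chi$ has at least $w_J/K$ representations $\chi=x+y$. Let $w\in W$. The complement of $jW+w$ in $(j+1)W$ has fewer than $w_J/K$ elements. Hence $y\in jW+w$ in one of these representations, and $\chi-w\in2jW$.
\end{proof}

\begin{lemma}\label{lem:full}
There is an integer $m$ with $r\le m\le c(n)\,r$ such that the sum of the spaces $R_\psi$, taken over the full weights $\psi\in W_m$, has dimension at least $dr^n/n!$.
\end{lemma}
\begin{proof}
Put $q=2r$ and $W=W_q$. Let $R_w$ be a weight space of $R_q$ of largest dimension, so that $h_X(q)\le|W|\dim R_w$. Multiplying $R_w$ by one nonzero vector of each weight in $jW$, we get $|jW|\dim R_w\le h_X((j+1)q)$. By Lemma \ref{lem:reg} (1),
$$\frac{|jW|}{|W|}\le\frac{h_X((j+1)q)}{h_X(q)}\le n!\,(8j)^n.$$
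Let $\chi$ and $a$ be as in Lemma \ref{lem:sumset}. Then $\chi\in W_{(a+1)q}$. Put $m=(a+2)q$. Every $\psi\in\chi+W$ is full: given $w\in W_r$, take any $w'\in W_r$ and write
$$\psi-w=\big(\chi-(w+w')\big)+(\psi-\chi)+w'\in W_{aq}+W_q+W_r=W_{m-r}.$$
So the sum in the statement contains $\sigma R_q$ for any nonzero $\sigma\in R_\chi$. We conclude by Lemma \ref{lem:reg} (1).
\end{proof}

\subsection{A B\'ezout lemma on the torus quotient}\label{ss:bezout}

\begin{setup}\label{setupZ}
Under {\bf Set-up} \ref{setup}, let $H\subset C(T)$ be a finite subgroup and let $\psi\in W_m$ be a full weight. For a subgroup $A\subset H$, put $\bar A=A/(A\cap T)$. The group $\bar H$ acts on $\C(X)^T$ and on $\P(R_\psi)$, and ratios of elements of $R_\psi$ lie in $\C(X)^T$. Choose a smooth projective model $Z$ of $\C(X)^T$ on which $\bar H$ acts regularly and on which $R_\psi$ defines a morphism $Z\to\P(R_\psi^*)$. Let $M$ be the pullback of $\cO(1)$.
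\end{setup}

The action of $\bar H$ on $Z$ is faithful. Indeed, if $g\in H$ acts trivially, then $gx\in Tx$ for general $x\in X$. In coordinates in which $g$ and $T$ are diagonal, all coordinates of such a point $x$ are nonzero, so $g\in T$. In the same way one sees that $T$ acts freely at a general point of $X$.

By Rosenlicht's theorem, there is thus a dense open subset $X_0\subset X$, stable under $H$ and $T$, which is a $T$-torsor over an open subset $Z_0\subset Z$. After shrinking, we may assume that $\bar H$ acts freely on $Z_0$ and that $R_\psi$ has no base point on $X_0$. Then $H$ acts freely on $X_0$.

The description of an orbit as an intersection of translates of $X$, in the next proof, is taken from the B\'ezout Lemma of \cite{Sza96}.

\begin{lemma}\label{lem:bezout}
Under {\bf Set-up} \ref{setupZ}, let $A\subset H$ be a subgroup whose preimage in $\GL(U)$ is commutative, and let $z\in Z$ be a general point. Then every subvariety $F\subset Z$ containing the orbit $\bar Az$ satisfies
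$$|\bar A|\le M^{\dim F}\cdot F.$$
In particular, $M$ is big.
\end{lemma}
\begin{proof}
Choose coordinates on $U$ in which $A$ and $T$ are diagonal. We identify the diagonal torus $\T\subset\PGL(U)$ with its open orbit in $\P(U)$. Put $X^\circ=X\cap\T$, which is nonempty, and $S=\T\cap\Lin(X)$. Then $A\subset S$. The identity component of $S$ is $T$, since $T$ is maximal. For $x\in X^\circ$ we have
$$Sx=\bigcap_{y\in X^\circ}xy^{-1}X^\circ .$$
Each translate $xy^{-1}X$ is cut out by forms of degree $r$. So $Sx$ is the common zero set in $X^\circ$ of the elements of $R_r$ that vanish on it.

These elements form a $\widetilde T$-stable space, which has a basis of weight vectors. Let $\sigma$ be one of them, of weight $w\in W_r$. As $\psi$ is full, $\psi-w$ is the weight of a monomial of degree $m-r$. The product of $\sigma$ and this monomial lies in $R_\psi$ and has the same zeros in $X^\circ$ as $\sigma$. Hence $Sx$ is cut out in $X^\circ$ by a subspace of $R_\psi$.

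Let $z$ be the image of a point $x\in X^\circ\cap X_0$. The set $Sx$ is a finite union of $T$-orbits and contains $Ax$. So the $|\bar A|$ points of $\bar Az$ are isolated base points of a linear subsystem of $|M|$. They remain isolated in the intersection of $F$ with $\dim F$ general members of this subsystem. Since $M$ is globally generated, such an intersection has at most $M^{\dim F}\cdot F$ isolated points (\cite[Theorem 12.2]{Ful98}). The last assertion is the case $A=\{1\}$, $F=Z$.
\end{proof}

\section{Proof of the main theorem}\label{ss:proof}
In \S\ref{ss:relative} we combine Sections \ref{ss:quotient} and \ref{ss:tori} to obtain a linear bound modulo a maximal torus. Theorem \ref{thm:Main} and Corollary \ref{cor:polarized} are deduced in \S\ref{ss:conclusion}. The examples in \S\ref{ss:examples} show that they are optimal.

\subsection{A linear bound modulo a maximal torus}\label{ss:relative}
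We need one more known result. It is \cite[Theorem 4.2]{PS16}, which is unconditional by \cite{Bir21}, combined with Jordan's theorem for the tangent space at the fixed point.

\begin{theorem}[Prokhorov--Shramov, Birkar]\label{thm:PS}
There is a constant $J_n$ such that every finite group acting faithfully on a smooth projective rationally connected variety of dimension at most $n$ has an abelian subgroup of index at most $J_n$ with a fixed point.
\end{theorem}

\begin{theorem}\label{thm:relative}
Under {\bf Set-up} \ref{setupZ}, suppose that the action of $\bar H$ on $\P(R_\psi)$ comes from a linear representation of $\bar H$. Then $|\bar H|\le c(n)\,dm^n$.
\end{theorem}
\begin{proof}
If $Z$ is a point, then $\bar H$ is trivial. Suppose that $\dim Z\ge1$. The line bundle $M$ is globally generated and $\bar H$-linearized, and it is big by Lemma \ref{lem:bezout}. Fix an integer $k>a_nJ_n$ and apply Theorem \ref{thm:dichotomy} to $\bar H$. In case (1) of that theorem, Lemma \ref{lem:vol} gives
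$$|\bar H|\le a_n(2n+3+k)^n\,dm^n,$$
as required. So it suffices to exclude case (2).

Let $z\in Z_0$ be general. As $H$ has finitely many subgroups, we may assume that Lemma \ref{lem:bezout} holds at $z$ for all subgroups to which it applies. Let $F\ni z$ be a subvariety of dimension $f$ as in case (2), and let $\widehat F\subset X$ be the closure of the preimage of $F\cap Z_0$ in $X_0$. Torsors under $T$ are Zariski locally trivial. So $\widehat F$ is birational to $F\times T$, and it is rationally connected.

The preimage in $H$ of the stabilizer $\bar H_F$ acts faithfully on $\widehat F$. We apply Theorem \ref{thm:PS} to an equivariant resolution of $\widehat F$. This gives an abelian subgroup $A$ of index at most $J_n$ in this preimage which fixes a point $[u]\in X$. The lifts of the elements of $A$ which fix the vector $u$ form a group isomorphic to $A$. Hence the preimage of $A$ in $\GL(U)$ is commutative. Since $\bar Az\subset F$, Lemma \ref{lem:bezout} yields
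$$\frac{|\bar H_F|}{J_n}\le|\bar A|\le M^f\cdot F\le\frac{a_n}{k}\,|\bar H_F|.$$
This contradicts the choice of $k$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:Main} and Corollary \ref{cor:polarized}}\label{ss:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
(1) The Veronese embedding $X\subset\P(R_{2r}^*)$ is nondegenerate and equivariant for $\Lin(X)$. Its degree is $D=2^ndr^n$, and $D\le2^nn!\dim R_{2r}$ by Lemma \ref{lem:reg} (1). Apply Theorem \ref{thm:nilpotent} with $V'=V=R_{2r}^*$.

(2) We use {\bf Set-up} \ref{setup}. Since maximal tori are conjugate, the normalizer of $T$ meets every connected component of $\Lin(X)$. Its quotient by $C(T)$ is a finite subgroup of $\GL(\dim T,\Z)$. As $\dim T\le n$, the order of this quotient is bounded in terms of $n$ by Minkowski's theorem. By \cite[Lemme 5.11]{BS64}, there is a finite subgroup $G\subset C(T)$ which meets every component of $C(T)$. So it is enough to bound $|G/(G\cap T)|$.

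Let $m$ be as in Lemma \ref{lem:full}. Consider the embedding $X\subset\P(V)$ with $V=R_m^*$, and let $V'\subset V$ be the sum of the spaces $R_\psi^*$ with $\psi$ full. The degree of this embedding is $dm^n\le c(n)\,dr^n$, and $\dim V'\ge dr^n/n!$. By Theorem \ref{thm:nilpotent}, there is a subgroup $H\subset G$ which fixes a line in $V'$ and satisfies
$$[G:H]\le c(n)\,dr^n.$$
This line has a nonzero projection to $R_\psi^*$ for some full weight $\psi$, and the projection is again fixed by $H$. By complete reducibility, $H$ fixes a line $\C\sigma\subset R_\psi$. The linear action of $\bar H$ on $\sigma^{-1}R_\psi\subset\C(X)^T$ then induces its action on $\P(R_\psi)$. So Theorem \ref{thm:relative} gives $|\bar H|\le c(n)\,dr^n$. Finally,
$$|G/(G\cap T)|\le[G:H]\cdot|\bar H|\le c(n)\,(dr^n)^2.$$

(3) Here $T$ is trivial. A $G$-linearization of $\cO_X(r)$ gives a linear representation of $G$ on $H^0(X,\cO_X(r))$. Each element acts, up to a scalar, as any of its lifts to $\GL(U)$ does. So the representation preserves $R_r$ and induces the given action on $\P(R_r)$. Apply Theorem \ref{thm:relative} with $H=G$, $m=r$ and $R_\psi=R_r$.
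\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polarized}]
The line bundle $P=K_X+(n+2)L$ is ample by the cone theorem, and $P-K_X$ is ample. So $H^i(X,jP)=0$ for all $i,j\ge1$ by Kodaira vanishing. By \cite[Theorem 1.1]{Kol93}, there is $b=b(n)$ such that $Q=bP$ is globally generated. The sheaf $\cO_X$ is $(n+1)$-regular with respect to $Q$. Hence the maps
$$H^0(X,jQ)\otimes H^0(X,Q)\to H^0(X,(j+1)Q)$$
are surjective for $j\ge n+1$ (\cite[Theorem 1.8.5]{Laz04}). It follows that $(n+1)Q$ is very ample and gives a projectively normal embedding of degree $d=((n+1)b)^nv$. By the vanishing above, this embedding is $(n+2)$-regular. Thus $dr^n=c(n)\,v$ with $r=n+2$.

For this embedding, $\Lin(X)=\Aut(X,(n+1)Q)$ contains $\Aut(X,L)$. A connected linear algebraic group acts trivially on ${\rm Pic}(X)$, because it has no nonconstant morphism to an abelian variety. So the two groups have the same identity component. A linearization of $P$ induces one of $\cO_X(r)$. The three statements now follow from Theorem \ref{thm:Main}.
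\end{proof}

\subsection{Optimality}\label{ss:examples}
The first three examples concern Corollary \ref{cor:polarized}. By the proof just given, they apply to Theorem \ref{thm:Main} as well.

\begin{example}\label{ex:linear}
For $k\ge5$, the symmetric group $S_k$ acts on a curve $C$ with quotient $\P^1$ and three branch points, of indices $2$, $k-1$ and $k$. Then $0<\deg K_C<k!$. Let $X=C\times C_0^{n-1}$, where $C_0$ has genus $2$, and let $L=K_X$. Then $v\le c(n)\,k!$, so the bound in (3) has the correct order. Nilpotent subgroups of $S_k$ have order at most $2^{k-1}$ (\cite{Dix67}), so the exponent in (1) cannot be lowered either.
\end{example}

\begin{example}\label{ex:quadratic}
Let $(X,\Theta)$ be a principally polarized abelian variety of dimension $n$, and let $L=k\Theta$. Then $v=(n+2)^nn!\,k^n$. The finite group $\Aut(X,L)$ contains the $k^{2n}$ translations by $k$-torsion points. So the exponent $2$ in (2) is optimal, and (3) needs the linearization.
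\end{example}

\begin{example}\label{ex:nilpotent}
This example uses theta groups, in the manner of Zarhin \cite{Zar14} and D.~Szab\'o \cite{Sza23}. Let $B=\C^2/\Z[i]^2$. Its N\'eron--Severi group consists of the forms ${\rm Im}({}^tu\,N\,\bar w)$, where $N$ is a Hermitian $2\times 2$ matrix over $\Z[i]$. Choose ample line bundles $L_0,\dots,L_4$ such that the four classes $L_j-L_0$, $j\ge 1$, form a basis of this group. For a prime $p\equiv3\pmod4$, let $X$ be the projective bundle of rank one quotients of $\bigoplus_jL_j^{\otimes p}$, and let $L=\cO(1)$. Then $n=6$, and $v$ is a constant multiple of $p^2$.

The translations by $B[p]=(\Z[i]/p)^2$ lift to each $L_j^{\otimes p}$. Lifts of finite order generate a finite subgroup $G\subset\Aut(X,L)$ which maps onto $B[p]$. Lifts of $u,w\in B[p]$ commute on $X$ exactly when their commutators on the five summands agree, that is, when ${\rm Im}({}^tu\,N\,\bar w)\equiv0\pmod p$ for all $N$. This means that the matrix $u\,{}^t\bar w$ over $\mathbb F_{p^2}$ is Hermitian, which forces $u$ and $w$ to be linearly dependent over $\mathbb F_p$. So every abelian subgroup of $G$ has index at least $p^3$, a constant multiple of $v^{3/2}$.
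\end{example}

\begin{example}\label{ex:quadrics}
Let $k\ge5$ be odd and let $\zeta$ be a primitive $k$-th root of unity. The equations
$$\sum_{j\in\Z/k}\zeta^{ij}x_j^2=0\qquad(1\le i\le k-2)$$
define a smooth curve $X\subset\P^{k-1}$ of degree $d=2^{k-2}$ and genus at least $2$. The even sign changes and the cyclic shift generate a subgroup of $\GL(k,\C)$ of order $2kd$ which acts faithfully on $X$. So Theorem \ref{thm:Main} (3) becomes false if $r$ is taken to be the degree of the defining equations.
\end{example}

\end{document}
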